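\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pa}{\mathbf{Pa}}
\newcommand{\An}{\mathbf{An}}
\newcommand{\Nd}{\mathbf{Nd}}
\newcommand{\Pre}{\mathbf{Pre}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\skeleton}{skeleton}

\title{A short proof of high-dimensional consistency\\
in score-based and hybrid structure learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

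\begin{abstract}
Greedy equivalence search (GES) and its adaptively restricted version (ARGES)
learn a Bayesian network by first adding and then deleting edges. Nandy, Hauser
and Maathuis showed that both are consistent in sparse high-dimensional Gaussian
settings. Their result rests on two difficult graphical theorems: their own
characterization of independence maps for the forward phase, and Chickering's
proof of Meek's conjecture for the backward phase. In this paper, we prove the
consistency theorem from textbook facts, without assuming either of these. Each
phase is handled by one short lemma on node orderings, and both graphical
theorems follow as corollaries. The only probabilistic inequality we need is a
chi-squared tail bound.

\medskip\noindent\textbf{Keywords:} Bayesian network, greedy equivalence search
(GES), hybrid method, independence map, Meek's conjecture, high-dimensional
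data, consistency.
\end{abstract}

\section{Introduction}

A Bayesian network describes the conditional independencies of a random vector
by means of a directed acyclic graph (DAG). Observational data determine this
DAG only up to Markov equivalence, and structure learning aims to recover the
equivalence class. Constraint-based methods such as the PC algorithm
\citep{SGS00} do so by testing independencies, and their high-dimensional
consistency goes back to \citet{KB07}.

Score-based methods search for a graph with a good score. The best known is
greedy equivalence search (GES), which has a forward phase of edge additions and
a backward phase of edge deletions. Its consistency for a fixed number of
variables depends on a conjecture of \citet{Meek97}, which \citet{Chickering02}
proved through a long analysis of an algorithm that transforms one DAG into
another. \citet{Pena11} gave a second proof. It corrects a method of
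\citet{MA93} based on exchanging consecutive nodes in an ordering, and it also
requires an extended case analysis. \citet{CM15} explicitly described an edge of
the larger DAG that can be reversed or deleted. The theory of permutation-based
searches \citep{SWU21,LAR22,CT26} takes Chickering's theorem as an input.

Hybrid methods speed up the search by restricting the edges that may be added.
\citet{NHM18} introduced adaptively restricted GES (ARGES), and showed that its
forward phase is sound by means of a new characterization of independence maps,
whose proof they describe as rather involved. Combining this with Chickering's
analysis of the backward phase, they obtained their main result, the
high-dimensional consistency of GES and ARGES for Gaussian distributions (their
Theorem 5.2).

In this paper, we give a short and complete proof of that result. Our
contribution lies mainly in the two graphical steps, for which we know of no
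comparably short earlier arguments. Table~\ref{tab} gives an overview.

\begin{table}[ht]
\centering\small
\caption{The ingredients of the consistency theorem.}\label{tab}
\begin{tabular}{lll}
\toprule
 & earlier result & argument used here\\
\midrule
forward phase & \citet{NHM18}, Theorem 4.1 & one shortest open path\\
backward phase & \citet{Chickering02}, Theorem 4 & one exchange of consecutive nodes\\
sampling error & \citet{KB07} & four chi-squared variables\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes the terminology and lists the standard facts that
we use. Section~\ref{sec:order} contains the two graphical lemmas and their
consequences. Section~\ref{sec:hd} treats the consistency theorem, and
Section~\ref{sec:disc} is a discussion. The supplementary material at the end of
the paper contains all proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph terminology}

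All graphs have nodes $1,\dots,p$, where node $i$ stands for the variable $X_i$.
For a DAG $\G$, we write $\Pa_\G(k)$ and $\Nd_\G(k)$ for the parents and the
non-descendants of $k$, and $\An_\G(A)$ for the set $A$ together with all its
ancestors. The \emph{skeleton} of $\G$ is obtained by ignoring directions. The
\emph{moral graph} additionally joins any two nodes with a common child. A
\emph{v-structure} is a triple $i\to j\leftarrow k$ with $i$ and $k$
non-adjacent. An edge $j\to k$ is \emph{covered} if
$\Pa_\G(k)=\Pa_\G(j)\cup\{j\}$.

Given an ordering $\prec$ of the nodes, let $\Pre(k)=\{i:i\prec k\}$. The
ordering is \emph{topological} for $\G$ if $i\prec k$ for every edge $i\to k$ of
$\G$.

\subsection{Bayesian network terminology}

An inner node of a path is a \emph{collider} if both of its edges on the path
point to it, and a \emph{non-collider} otherwise. The path is \emph{open} given
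$S$ if no non-collider lies in $S$ and every collider lies in $\An_\G(S)$. For
disjoint sets $A,B,S$, the d-separation $A\perp_\G B\mid S$ means that no path
from $A$ to $B$ is open given $S$. In particular, adjacent nodes are never
d-separated, and $i\perp_\G k\mid\Pa_\G(k)$ for all
$i\in\Nd_\G(k)\setminus\Pa_\G(k)$.

A DAG $\Hg$ is an \emph{independence map} of $\G$ if every d-separation of $\Hg$
holds in $\G$. Two DAGs with the same d-separations are \emph{Markov
equivalent}, and their equivalence class is represented by a completed partially
directed acyclic graph (CPDAG).

\begin{definition}
For a DAG $\G$ and any ordering $\prec$, let $\G_\prec$ be the DAG with an edge
$i\to k$ whenever $i\prec k$ and $i\not\perp_\G k\mid\Pre(k)\setminus\{i\}$.
\end{definition}

We use the following classical facts.
\begin{description}
\item[(F1)] \citep{LDLL90} We have $i\perp_\G k\mid S$ if and only if $S$
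separates $i$ from $k$ in the moral graph of the subgraph of $\G$ induced on
$\An_\G(S\cup\{i,k\})$.
\item[(F2)] \citep{VP88,Pearl88} For $P\subseteq\Pre(k)$, we have
$k\perp_\G\Pre(k)\setminus P\mid P$ if and only if
$\Pa_{\G_\prec}(k)\subseteq P$. A DAG $\Hg$ with topological ordering $\prec$ is
an independence map of $\G$ if and only if $\G_\prec\subseteq\Hg$.
\item[(F3)] \citep{VP90,Chickering95} Markov equivalent DAGs share their
skeleton and v-structures. Reversing a covered edge gives a Markov equivalent
DAG.
\item[(F4)] \citep[contraction; see][]{Pearl88} If $A\perp_\G B\mid S$ and
$A\perp_\G B'\mid S\cup B$, then $A\perp_\G B\cup B'\mid S$.
\end{description}

The distribution of $\mathbf X=(X_1,\dots,X_p)$ is \emph{DAG-perfect} if its
conditional independencies are exactly the d-separations of some DAG $\G_0$. We
write $\C_0$ for the CPDAG of $\G_0$. The \emph{conditional independence graph}
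(CIG) joins two variables if they are dependent given all the others. By (F1),
it is the moral graph of $\G_0$.

\subsection{GES and ARGES}

A \emph{move} from a CPDAG $\C$ selects a DAG $\Hg$ in the class of $\C$, adds
or deletes one edge $i\to k$, and passes to the CPDAG of the resulting DAG. An
addition requires that $i$ and $k$ are non-adjacent and $i\in\Nd_\Hg(k)$. We
call $S=\Pa_\Hg(k)\setminus\{i\}$ the \emph{conditioning set} of the move. An
addition is \emph{admissible}
\begin{enumerate}
\item for GES, always;
\item for ARGES-CIG, if $i$ and $k$ are adjacent in an estimated CIG, or have a
common child in $\Hg$ (so that they are the ends of a v-structure of $\C$);
\item for ARGES-skeleton, if $i$ and $k$ are adjacent in an estimated skeleton
of $\C_0$, or have a common neighbor in $\Hg$.
\end{enumerate}
We write (AR)GES for any of the three algorithms. Starting from a given CPDAG,
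usually the empty one, the forward phase repeatedly makes the admissible
addition that lowers the score most, and stops when none lowers it. The backward
phase then does the same with deletions, which are unrestricted. Ties are broken
arbitrarily.

\section{Node orderings and independence maps}\label{sec:order}

We need to show that the forward phase can continue until it reaches an
independence map of $\G_0$, and that the backward phase can then continue until
it reaches $\C_0$. In both cases we take a topological ordering $\prec$ of the
current DAG and compare this DAG with $\G_\prec$, where $\G=\G_0$.

\subsection{The forward phase}

\begin{lemma}\label{lem:fwd}
If $\Hg$ is not an independence map of $\G$, then there are nodes $i$ and $k$,
non-adjacent in $\Hg$, such that
\begin{equation}\label{eq:useful}
i\in\Nd_\Hg(k)\quad\text{and}\quad i\not\perp_\G k\mid\Pa_\Hg(k),
\end{equation}
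and such that $i$ and $k$ are adjacent in the moral graph of $\G$ or have a
common child in $\Hg$.
\end{lemma}

The idea is to take for $k$ the \emph{last} node at which $\Hg$ lacks an edge of
$\G_\prec$, and to cut a shortest open path from $k$ at its earliest
non-collider. This way of cutting a path is familiar from the study of fill-in
in Gaussian elimination \citep{RTL76}.

\begin{corollary}\label{cor:adm}
Let $\Hg$ fail to be an independence map of $\G_0$, and let ARGES use the true
CIG or the true skeleton. Then each version of (AR)GES admits the addition to
$\Hg$ of an edge $i\to k$ with $i\not\perp_{\G_0}k\mid\Pa_\Hg(k)$.
\end{corollary}

We also recover Theorem 4.1 of \citet{NHM18}, although we will not need it.

\begin{corollary}\label{cor:char}
A DAG $\Hg$ fails to be an independence map of $\G$ exactly when one of the
following holds:
\begin{enumerate}
\item $\skeleton(\G)\not\subseteq\skeleton(\Hg)$;
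\item some v-structure $i\to j\leftarrow k$ of $\G$ is a path in $\Hg$ on which
$j$ is a non-collider, and $i$ and $k$ are non-adjacent in $\Hg$;
\item some v-structure $i\to j\leftarrow k$ of $\Hg$ satisfies
\eqref{eq:useful}.
\end{enumerate}
\end{corollary}

\subsection{The backward phase}

For a fixed DAG $\G$, we measure how far an ordering is from being topological
by
\[
\Phi(\prec)=\sum_{t=1}^p\bigl|\An_\G(\text{the first $t$ nodes of $\prec$})\bigr|.
\]

\begin{lemma}\label{lem:swap}
Suppose that $\prec$ is not topological for $\G$. Let $k$ be the first node that
is an ancestor in $\G$ of an earlier node, and let $j$ be the node immediately
before $k$. Then
\begin{enumerate}
\item exchanging $j$ and $k$ strictly decreases $\Phi$;
\item if $j\to k$ is an edge of $\G_\prec$, then it is covered.
\end{enumerate}
\end{lemma}

The reason is that, by (F1), the parents of $j$ and of $k$ in $\G_\prec$ can be
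read from one and the same moral graph, and paths in that graph can always
bypass $j$. Meek's conjecture follows by induction on $\Phi$.

\begin{theorem}[Meek's conjecture; \citealp{Chickering02}]\label{thm:meek}
If $\Hg$ is an independence map of $\G$, then $\Hg$ can be turned into $\G$ by
edge deletions and covered edge reversals, in such a way that every intermediate
DAG is an independence map of $\G$.
\end{theorem}

\begin{corollary}\label{cor:del}
Let $\Hg$ be an independence map of $\G$.
\begin{enumerate}
\item Deleting an edge $i\to k$ of $\Hg$ leaves an independence map of $\G$ if
and only if $i\perp_\G k\mid\Pa_\Hg(k)\setminus\{i\}$.
\item Unless $\Hg$ is Markov equivalent to $\G$, some DAG that is Markov
equivalent to $\Hg$ has such an edge.
\end{enumerate}
\end{corollary}

\begin{remark}
Exchanges of consecutive nodes are also the basic operation of \citet{MA93} and
\citet{Pena11}. They start from $\G$ and add edges, and the difficulty is to
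show that no step destroys an independence encoded by $\Hg$. We go in the
opposite direction, as do \citet{CM15}, and pass to $\G_\prec$ before each
exchange. Every DAG is then an independence map of $\G$ by construction, and the
only point to check is that a single edge is covered.
\end{remark}

\begin{example}
Let $\G$ have the edges $1\to3$, $2\to3$, $2\to4$, $3\to4$, as in Example 1 of
\citet{NHM18}. Let $\Hg$ have all edges that agree with the ordering
$(1,4,3,2)$, except $1\to4$. The proof of Lemma~\ref{lem:fwd} finds $k=4$ and
the path $4\leftarrow3\leftarrow1$, whose non-collider $3$ is a common child of
$1$ and $4$ in $\Hg$. Once $1\to4$ has been added, Lemma~\ref{lem:swap} leads
through the orderings
\[
(1,4,3,2),\quad(1,3,4,2),\quad(1,3,2,4),\quad(1,2,3,4),
\]
with $\Phi=13,12,11,10$. The edge $1\to4$ is deleted after the second exchange
and the edge $1\to2$ after the third, which leaves $\G$.
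\end{example}

\section{High-dimensional consistency in the Gaussian setting}\label{sec:hd}

\subsection{The penalized log-likelihood score}

Let $\mathbf X$ be Gaussian with a nonsingular covariance matrix, and suppose
that we have $n$ i.i.d.\ observations. Let $\hat\sigma^2_{k|S}$ be the mean
squared residual in the least squares regression of $X_k$ on $X_S$. We include
an intercept; if the mean is known to be zero it may be omitted, which only adds
a degree of freedom below. Up to an additive constant, the $\ell_0$-penalized
log-likelihood score of a DAG $\Hg$ with edge set $E$ is
\[
\mathcal S_\lambda(\Hg)=\frac12\sum_{k=1}^p\log\hat\sigma^2_{k|\Pa_\Hg(k)}+\lambda|E|.
\]
The \emph{oracle score} $\mathcal S^*_\lambda$ uses the true conditional
variances instead. Markov equivalent DAGs define the same Gaussian model and
have equally many edges, so both scores are functions of the CPDAG.

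Let $\rho_{ik|S}$ and $\hat\rho_{ik|S}$ denote population and sample partial
correlations. By the least squares identity
$\hat\sigma^2_{k|S\cup\{i\}}=\hat\sigma^2_{k|S}(1-\hat\rho_{ik|S}^2)$, adding
$i\to k$ with conditioning set $S$ changes the score by
\begin{equation}\label{eq:diff}
\tfrac12\log(1-\hat\rho_{ik|S}^2)+\lambda,
\end{equation}
as \citet{NHM18} observed. A deletion changes it by the negative of this amount.
The same holds for the oracle score with $\rho_{ik|S}$. We refer to
$|\rho_{ik|S}|$ as the \emph{strength} of the move.

\begin{lemma}\label{lem:conc}
For $|S|\le n-2$ and $0<\varepsilon\le1$,
\[
\Prob\bigl(|\hat\rho_{ik|S}-\rho_{ik|S}|>\varepsilon\bigr)
\le 8\exp\{-(n-|S|-1)\varepsilon^2/32\}.
\]
\end{lemma}

\citet{KB07} derived a bound of this type from the exact distribution of the
sample correlation. We combine instead the reduction of \citet{Fisher24} to
residuals with the usual polarization argument for sample covariances
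\citep[e.g.,][]{RWRY11}.

\subsection{Consistency of (AR)GES}

The following definition and assumptions are those of \citet{NHM18}.

\begin{definition}
A \emph{$\delta$-optimal oracle forward phase} of (AR)GES is a forward phase,
from the same initial CPDAG, that uses the oracle score and, for ARGES, the true
CIG or skeleton. At each step it may make any admissible addition that lowers
the score and whose strength is within $\delta$ of the largest strength of such
an addition.
\end{definition}

The distribution may now depend on $n$. We write $p_n$ for the number of
variables and $\C_{n0}$ for the true CPDAG.

\begin{description}
\item[(A1)] (Gaussianity) For each $n$, the distribution is nonsingular Gaussian
and DAG-perfect.
\item[(A2)] (dimension) $p_n=O(n^a)$ with $0\le a<\infty$.
\item[(A3)] (sparsity) The maximum degree $q_n$ of $\C_{n0}$ is $O(n^{1-b_1})$
with $0<b_1\le1$.
\item[(A4)] (restriction graph) The estimated CIG or skeleton used by ARGES
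equals the true one with probability tending to one.
\item[(A5)] (growth of the oracle) For all penalties $\lambda_n\ge0$, every
$\delta_n$-optimal oracle forward phase returns a graph of maximum degree at
most $K_nq_n$. Here $K_n=O(n^{b_1-b_2})$, $\delta_n\to0$ and
$\delta_n^{-1}=O(n^{d_1})$, with $0\le d_1<b_2/2\le1/2$.
\item[(A6)] (partial correlations) Every nonzero $\rho_{ik|S}$ with
$|S|\le K_nq_n$ satisfies $c_n\le|\rho_{ik|S}|\le M$. Here $M<1$, $c_n\to0$ and
$c_n^{-1}=O(n^{d_2})$, with $0<d_2<b_2/2$.
\end{description}

\begin{theorem}[\citealp{NHM18}, Theorem 5.2]\label{thm:main}
Under (A1)--(A6), let $\lambda_n=-\frac12\log(1-c_n^2/4)$, so that
$\lambda_n\to0$. Then each of GES, ARGES-CIG and ARGES-skeleton, run with the
score $\mathcal S_{\lambda_n}$, returns $\C_{n0}$ with probability tending to
one.
\end{theorem}

We keep the strategy of \citet{NHM18} of identifying the sample run with a
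$\delta_n$-optimal oracle run. Once all low-order partial correlations are
estimated accurately, Corollaries~\ref{cor:adm} and~\ref{cor:del} determine
where each phase stops.

\begin{remark}
The upper bound $M$ in (A6) is not used in the proof and can be dropped.
\end{remark}

\section{Discussion}\label{sec:disc}

We have reduced the graphical theory behind (AR)GES to two choices in a node
ordering. The forward phase uses the last node that lacks a parent, and the
backward phase uses the first node that is an ancestor of an earlier one. No
analysis of orientations in a CPDAG is needed.

The results of Section~\ref{sec:order} involve no distributional assumption.
They can therefore replace the graphical steps in the other consistency results
of \citet{NHM18}, for fixed dimension, sub-Gaussian errors and nonparanormal
distributions. We have not revisited the probabilistic parts of those results,
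nor the bound on the number of steps that \citet{Chickering02} gives together
with Theorem~\ref{thm:meek}.

Assumption (A5) enters only to bound the sizes of the conditioning sets that the
forward phase encounters. It would be interesting to know whether the explicit
edge supplied by Lemma~\ref{lem:fwd} helps to find weaker conditions for such a
bound.

\appendix
\section*{Supplementary material}

\section{Proofs for Section~\ref{sec:order}}

\begin{proof}[Proof of Lemma~\ref{lem:fwd}]
Fix a topological ordering $\prec$ of $\Hg$. By (F2), some node $k$ has
$\Pa_{\G_\prec}(k)\not\subseteq\Pa_\Hg(k)$. Take the last such $k$ and put
$P=\Pa_\Hg(k)$. By (F2) again, $\G$ contains a path from $k$ to
$\Pre(k)\setminus P$ that is open given $P$. Let $\pi$ be a shortest one, and
let $i$ be its other endpoint. Then $i$ and $k$ are non-adjacent in $\Hg$ and
satisfy \eqref{eq:useful}.

If $\pi$ has no non-collider, then it is a single edge or has the form
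$i\to w\leftarrow k$, so $i$ and $k$ are adjacent in the moral graph of $\G$.

Otherwise, let $v$ be the non-collider of $\pi$ that is earliest in $\prec$. We
have $v\notin P$ because $\pi$ is open, and $v\notin\Pre(k)\setminus P$ because
$\pi$ is shortest. Hence $k\prec v$. For $u\in\{i,k\}$, the part of $\pi$
between $u$ and $v$ is open given $\Pre(v)\setminus\{u\}$: its non-colliders
come after $v$, and its colliders lie in $\An_\G(P)$, where
$P\subseteq\Pre(v)\setminus\{u\}$. Thus $i\to v\leftarrow k$ in $\G_\prec$.
Since $k\prec v$, the choice of $k$ implies that both edges belong to $\Hg$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adm}]
For GES and ARGES-CIG this is Lemma~\ref{lem:fwd} with $\G=\G_0$. For
ARGES-skeleton, suppose first that two nodes are adjacent in $\G_0$ but not in
$\Hg$. By acyclicity we can name them $i$ and $k$ so that $i\in\Nd_\Hg(k)$, and
then $i\to k$ is as required. Otherwise
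$\skeleton(\G_0)\subseteq\skeleton(\Hg)$. The nodes given by Lemma~\ref{lem:fwd}
are then non-adjacent in $\G_0$, so they have a common child in $\G_0$ or in
$\Hg$. In either case they have a common neighbor in $\Hg$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Suppose that $\Hg$ is not an independence map and that condition 1 fails. As in
the previous proof, the nodes given by Lemma~\ref{lem:fwd} are non-adjacent in
$\G$ and have a common child in $\Hg$ or in $\G$. A common child in $\Hg$ gives
condition 3. If there is none, then a common child in $\G$ gives condition 2.

Conversely, each condition provides nodes $i$ and $k$ that are non-adjacent in
$\Hg$, which we name so that $i\in\Nd_\Hg(k)$. Then $\Pa_\Hg(k)$ d-separates
them in $\Hg$, but not in $\G$. This is immediate under conditions 1 and 3.
Under condition 2, the set $\Pa_\Hg(k)$ must contain $j$ in order to block
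$(i,j,k)$ in $\Hg$, so this path is open in $\G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Put $S=\Pre(j)$ and $W=\An_\G(S\cup\{j\})$. The choice of $k$ gives $k\in W$ and
$j\notin\An_\G(S)$. It follows that \emph{$j$ has no child in $W$}, since such a
child would be in $\An_\G(S)$ or would be an ancestor of $j$.

1. The set $W\setminus\{j\}$ therefore contains the parents of all its members,
and it contains $S\cup\{k\}$. The exchange alters just one term of $\Phi$, from
$|W|$ to $|\An_\G(S\cup\{k\})|\le|W|-1$.

2. Let $\mathcal M$ be the moral graph of the subgraph of $\G$ induced on $W$.
The neighbors of $j$ in $\mathcal M$ are its parents in $\G$, and these are
pairwise adjacent in $\mathcal M$. Hence a path in $\mathcal M$ with inner node
$j$ remains a path when $j$ is omitted. Since $W$ also equals
$\An_\G(S\cup\{j,k\})$, fact (F1) now shows that, for $u\in\{j,k\}$ and
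$i\prec u$,
\[
i\to u\text{ in }\G_\prec
\iff
\text{$\mathcal M$ has a path from $i$ to $u$ with no inner node in $S$.}
\]
If $j\to k$ in $\G_\prec$, then $j$ and $k$ lie in the same connected component
of $\mathcal M-S$. So they have the same parents in $S$, namely the nodes of $S$
with a neighbor in that component. Thus $j\to k$ is covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meek}]
Let $\prec$ be a topological ordering of $\Hg$. We use induction on
$\Phi(\prec)$. By (F2), we can delete edges of $\Hg$ one at a time until we
reach $\G_\prec$, passing only through independence maps of $\G$. If $\prec$ is
topological for $\G$, we are done: $\G_\prec\subseteq\G$ by (F2), and
$\G\subseteq\G_\prec$ because adjacent nodes are never d-separated.

Otherwise, take $j$ and $k$ from Lemma~\ref{lem:swap}, and reverse $j\to k$ in
$\G_\prec$ if this edge is present. The edge is covered, so by (F3) the result
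is an independence map of $\G$. Exchanging $j$ and $k$ in $\prec$ gives a
topological ordering of it with a smaller value of $\Phi$, and the induction
hypothesis applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:del}]
1. Put $P=\Pa_\Hg(k)\setminus\{i\}$. The smaller DAG encodes $i\perp k\mid P$,
so the condition is necessary. Conversely, fix a topological ordering of $\Hg$.
By (F2), $k\perp_\G\Pre(k)\setminus(P\cup\{i\})\mid P\cup\{i\}$. If also
$k\perp_\G i\mid P$, then (F4) gives $k\perp_\G\Pre(k)\setminus P\mid P$, and
the smaller DAG is an independence map by (F2).

2. By (F3), the sequence in Theorem~\ref{thm:meek} must contain a deletion, and
its first deletion is applied to a DAG that is Markov equivalent to $\Hg$.
\end{proof}

\section{Proofs for Section~\ref{sec:hd}}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Put $\nu=n-|S|-1$, $\eta=\varepsilon/2$, $\rho=\rho_{ik|S}$ and
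$\hat\rho=\hat\rho_{ik|S}$. Let $U$ and $V$ be the population residuals of $X_i$
and $X_k$ given $X_S$, scaled to unit variance, so that their covariance is
$\rho$. Replacing $X_i,X_k$ by $U,V$ does not change $\hat\rho$.

For $Y\in\{U,V,U+V,U-V\}$, let $\nu R(Y)$ be the residual sum of squares in the
regression of $Y$ on $X_S$. As $Y$ is Gaussian and independent of $X_S$, we have
$\nu R(Y)\sim\Var(Y)\chi^2_\nu$. We use the standard bound
$\Prob(|\chi^2_\nu/\nu-1|>\eta)\le2e^{-\nu\eta^2/8}$ for $0<\eta<1$
\citep[Example 2.11]{Wainwright19}. It shows that, outside an event of
probability at most $8e^{-\nu\varepsilon^2/32}$, all four variables satisfy
$|R(Y)-\Var(Y)|\le\eta\Var(Y)$. With $D=\{R(U)R(V)\}^{1/2}$, polarization gives
\[
\hat\rho D=\tfrac14\{R(U+V)-R(U-V)\}.
\]
Since $\Var(U\pm V)=2\pm2\rho$, we obtain $|\hat\rho D-\rho|\le\eta$ and
$|D-1|\le\eta$. As $|\hat\rho|\le1$, it follows that
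$|\hat\rho-\rho|\le2\eta=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=K_nq_n=O(n^{1-b_2})$ and $\varepsilon=\min(c_n/3,\delta_n/2)$. We take
$n$ so large that $\varepsilon\le1$ and $m+3\le n$. The scores of all DAGs with
maximum degree at most $m+1$ are then almost surely finite.

\emph{The good event.} Let $\Omega_n$ be the event that the graph estimated in
(A4) is correct and that $|\hat\rho_{ik|S}-\rho_{ik|S}|\le\varepsilon$ whenever
$|S|\le m$. There are at most $p_n^{m+2}$ such triples $(i,k,S)$, so
Lemma~\ref{lem:conc} gives
\[
\Prob(\Omega_n^c)\le o(1)+8\exp\{(m+2)\log p_n-(n-m-1)\varepsilon^2/32\}.
\]
The first term in the exponent is $O(n^{1-b_2}\log n)$. The subtracted term is
eventually at least a positive multiple of $n^{1-2\max(d_1,d_2)}$, and
$2\max(d_1,d_2)<b_2$. Hence $\Prob(\Omega_n)\to1$, and we work on $\Omega_n$
from now on.

By \eqref{eq:diff} and the choice of $\lambda_n$, an addition lowers the sample
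score exactly when $|\hat\rho_{ik|S}|>c_n/2$, and a deletion lowers it exactly
when $|\hat\rho_{ik|S}|<c_n/2$. The same holds for the oracle score with
$\rho_{ik|S}$. Let $\G_0$ be a DAG in the class of $\C_{n0}$. By (A1), (A6) and
$\varepsilon\le c_n/3$, for both scores and for every move with $|S|\le m$,
\begin{equation}\label{eq:test}
\begin{aligned}
\text{an addition lowers the score}&\iff i\not\perp_{\G_0}k\mid S,\\
\text{a deletion lowers the score}&\iff i\perp_{\G_0}k\mid S.
\end{aligned}
\end{equation}

\emph{The forward phase.} Call a CPDAG \emph{reachable} if some
$\delta_n$-optimal oracle forward phase visits it. Such a phase only adds edges,
so by (A5) every reachable CPDAG has maximum degree at most $m$. Thus
\eqref{eq:test} applies to all moves from it.

The initial CPDAG is reachable. At a reachable CPDAG, the same admissible
additions lower the two scores, by \eqref{eq:test}. Among these, the sample
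algorithm makes one that maximizes $|\hat\rho_{ik|S}|$. Its strength is within
$2\varepsilon\le\delta_n$ of the largest, so the oracle may make the same move,
and the next CPDAG is reachable. By induction, the sample forward phase stops at
a reachable CPDAG. No admissible addition lowers the score there, so by
\eqref{eq:test} and Corollary~\ref{cor:adm} its DAGs are independence maps of
$\G_0$.

\emph{The backward phase.} Degrees now only decrease, so \eqref{eq:test}
continues to apply. By part 1 of Corollary~\ref{cor:del}, each deletion that
lowers the score leads to another independence map of $\G_0$. By part 2, such a
deletion exists unless the current CPDAG is $\C_{n0}$. Each step removes an
edge, so the phase stops, and it stops at $\C_{n0}$.
\end{proof}

\end{document}
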